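\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\di}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\title{Contact metric $(k,\mu)$--spaces and tangent hyperquadric bundles via the Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Loiudice and Lotta that the tangent hyperquadric bundles of Lorentzian space forms are contact metric $(k,\mu)$--spaces and provide local models for every Boeckx invariant $I\leqslant -1$. The computations reduce to products of $2\times2$ matrices.
\end{abstract}

\section{Introduction}

A contact metric manifold $(N,\varphi,\xi,\eta,g)$ is a \emph{$(k,\mu)$--space}, in the sense of Blair, Koufogiorgos and Papantoniou \cite{BKP}, if there are constants $k,\mu$ such that
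\begin{equation}\label{kmu}
R(Z,W)\xi=k\bigl(\eta(W)Z-\eta(Z)W\bigr)+\mu\bigl(\eta(W)hZ-\eta(Z)hW\bigr),
\end{equation}
where $h=\frac12\Lie_\xi\varphi$. The Sasakian manifolds are those with $k=1$ and $h=0$. Outside the Sasakian case, Dileo and Lotta \cite{DL} identified \eqref{kmu} with local $CR$ symmetry. Boeckx \cite{Boeckx} proved that the dimension and the number
$$I=\frac{1-\mu/2}{\sqrt{1-k}}$$
determine a non-Sasakian $(k,\mu)$--space locally, up to a $D$-homothetic deformation.

\smallskip
Tangent sphere bundles of Riemannian space forms account for the values $I>-1$. Loiudice and Lotta \cite{LL} obtained the remaining ones from the bundle $T_{-1}M$ of unit timelike vectors of a Lorentzian manifold. They showed that $T_{-1}M$ is locally $CR$-symmetric exactly when $M$ has constant curvature $c$, and that for $c\neq-1$ it is then a $(k,\mu)$--space with
$$I=\frac{c-1}{|c+1|}.$$
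Their proof uses Perrone's integrability theorem \cite{Perrone} to get constant curvature, the theorem of \cite{DL} to get \eqref{kmu}, the formulas of \cite{CD} for the Pang invariants to find $\mu$, and Boeckx's theorem to classify. Their later description of the cases $I\neq\pm1$ as homogeneous spaces \cite{LL2} also relies on \cite{DL} and on Boeckx's work.

\smallskip
In this note we prove the results of \cite{LL} without any of these four tools. The Jacobi equation of $M$ gives two Lie derivatives along $\xi$ as commutators of $2\times2$ matrices. The first is $h$; a symmetry forces its norm to be constant, and in Lorentzian signature this already implies constant curvature. The argument includes the case $\dim M=2$, in which $CR$ integrability is automatic and says nothing about the curvature. The second gives $R(\cdot,\xi)\xi$, hence $k$ and $\mu$, through a single identity (Lemma~\ref{riccati}). Read backwards, the same identity lets us write down the map from an abstract $(k,\mu)$--space to its model.

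\smallskip
Several ingredients are borrowed. The reflection in Theorem~\ref{sym} is that of \cite{LL}, and sign arguments with $CR$ symmetries occur in \cite{DL,LL2}. Lemma~\ref{riccati} is a tensorial form of a computation in \cite{CD}. The passage to null directions is the classical device for indefinite metrics with bounded curvature \cite{DN,Harris}. Mapping a Legendre foliation into the tangent bundle of its leaf space goes back to Pang \cite{Pang}, and recovering the horizontal distribution from a Lie derivative along the geodesic flow goes back to Grifone \cite{Grifone}.

\section{Preliminaries}

Manifolds are connected, except that $T_{-1}M$ may have two components. As in \cite{Blair}, we use $R(Z,W)=[\nabla_Z,\nabla_W]-\nabla_{[Z,W]}$ and $2\di\eta(Z,W)=Z\eta(W)-W\eta(Z)-\eta([Z,W])$.

\subsection{Contact metric $(k,\mu)$ manifolds}

Let $N$ be a contact metric manifold and $H=\ker\eta$. We recall from \cite{Blair} that $\di\eta=g(\cdot,\varphi\,\cdot)$, that $h$ is symmetric and anticommutes with $\varphi$, and that
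$$h\xi=0,\qquad \nabla\xi=-\varphi-\varphi h.$$
Endomorphisms of $H$ are extended by zero on $\xi$. The flow of $\xi$ preserves $H$, so $\Lie_\xi$ acts on them.

Suppose that an orthogonal splitting $H=H^+\oplus H^-$ with $H^-=\varphi H^+$ is given. We write $X+\varphi Y$, for $X,Y\in H^+$, as the column with entries $X,Y$. Then $\varphi$ and two further endomorphisms $E,S$ of $H$ are given by
\begin{equation}\label{matrices}
\varphi=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
E=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
S=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{riccati}
Assume that $h=(1+c)E$ for a constant $c$, and put
\begin{equation}\label{constants}
k=1-(1+c)^2,\qquad \mu=4-2c.
\end{equation}
Then, on $H$,
$$R(\cdot,\xi)\xi=k+\mu h+2(1+c)(\Lie_\xi S-2E).$$
\end{lemma}

\begin{proof}
Let $A=\nabla\xi$. Since $\nabla_\xi\xi=0$ and $\nabla_\xi W=[\xi,W]+AW$,
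$$R(Z,\xi)\xi=-\nabla_\xi(AZ)+A[\xi,Z]=-(\Lie_\xi A)Z-A^2Z.$$
On $H$ we have
$$A=-\varphi(1+h)=\begin{pmatrix}0&-c\\-2-c&0\end{pmatrix}=c\,\varphi-2(1+c)S.$$
Hence $-A^2=k$ and $-\Lie_\xi A=-2ch+2(1+c)\Lie_\xi S$. Finally, $-2ch=\mu h-4(1+c)E$.
\end{proof}

The following basic facts are needed only for Corollary~\ref{class}.

\begin{theorem*}[\cite{BKP}]
A non-Sasakian $(k,\mu)$--space has $k<1$. The eigenvalues of $h$ on $H$ are $\pm\lambda$, where $\lambda=\sqrt{1-k}$, and the two eigendistributions are integrable with totally geodesic leaves. For $a>0$, the $D$-homothetic deformation $(\varphi,\xi/a,a\eta,ag+a(a-1)\eta\otimes\eta)$ again satisfies \eqref{kmu}, with $\lambda$ and $1-\mu/2$ both divided by $a$.
\end{theorem*}

\subsection{Locally symmetric pseudo-Hermitian manifolds}

A \emph{local $CR$ symmetry} at $x\in N$ is a local isometry which fixes $x$, preserves $H$ and $\varphi|_H$, and has differential $-1$ on $H_x$. When every point has one, $N$ is called a \emph{locally symmetric pseudo-Hermitian manifold} (see \cite{DL,KZ}). Such a map preserves $\xi$ up to sign. It therefore preserves $h$ up to sign, and also the function $\tr h^2$.

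\subsection{Tangent hyperquadric bundles}

Let $(M^{n+1},\langle\,,\rangle)$, $n\geqslant1$, be a Lorentzian manifold with curvature tensor $R^M$, and let $\pi:T_{-1}M\to M$ be the bundle of vectors $u$ with $\langle u,u\rangle=-1$. In terms of horizontal and vertical lifts at $u$, its \emph{standard contact metric structure} is
\begin{gather*}
\eta=\tfrac12\langle\pi_*\,\cdot\,,u\rangle,\qquad \xi=-2u^H,\qquad H_u=\{X^H+Y^V : X,Y\in u^\perp\},\\
\varphi(X^H+Y^V)=X^V-Y^H,\qquad g(X^H+Y^V,X^H+Y^V)=\tfrac14\bigl(\langle X,X\rangle+\langle Y,Y\rangle\bigr),
\end{gather*}
with $\xi$ a unit vector orthogonal to $H$. We take for $H^+$ and $H^-$ the horizontal and vertical parts of $H$, and identify $H^+_u$ with the Euclidean space $u^\perp$.

The Jacobi operator $K_uX=-R^M(X,u)u$ is a symmetric endomorphism of $u^\perp$. It equals $c$ if $M$ has constant curvature $c$. Conversely:
\begin{itemize}
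\item[$(*)$] if $K_u=c$ for all $u$ in a nonempty open subset of $\pi^{-1}(p)$, then all sectional curvatures at $p$ equal $c$.
\end{itemize}
Indeed, the identity $\langle R^M(X,u)u,X\rangle=c\,(\langle X,X\rangle\langle u,u\rangle-\langle X,u\rangle^2)$ then holds for all $X$ and all $u$ in an open cone of $T_pM$, and it is polynomial in $u$.

\begin{lemma}\label{jacobi}
For every Lorentzian manifold $M$, on $T_{-1}M$ we have
$$h=\begin{pmatrix}1+K_u&0\\0&-1-K_u\end{pmatrix},\qquad \Lie_\xi S=2E.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic with $\gamma'(0)=u$. Varying $\gamma$ through geodesics, one sees that the geodesic flow carries $J(0)^H+J'(0)^V$ to $J(t)^H+J'(t)^V$, for every Jacobi field $J\perp\gamma'$. The Jacobi equation is $J''=K_{\gamma'}J$. So, in a parallel frame of $\gamma'^\perp$, the flow acts on $H$ by a matrix $\Psi(t)$ with
$$\Psi(0)=1,\qquad \Psi'(0)=B=\begin{pmatrix}0&1\\K_u&0\end{pmatrix}.$$
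In this frame $T=\varphi$ and $T=S$ have the constant matrices \eqref{matrices}. As $\xi$ is $-2$ times the generator of the flow,
$$\Lie_\xi T=-2\,(\Psi^{-1}T\Psi)'(0)=2(BT-TB).$$
Multiplying out gives both formulas.
\end{proof}

\section{The $(k,\mu)$ structures of tangent hyperquadric bundles}

We can now prove the three results of \cite{LL}. Throughout, $T_{-1}M$ carries its standard structure.

\begin{theorem}\label{sym}
A Lorentzian manifold $M$ has constant sectional curvature if and only if $T_{-1}M$ is a locally symmetric pseudo-Hermitian manifold.
\end{theorem}

\begin{proof}
In constant curvature, every linear isometry of $T_pM$ is the differential of a local isometry fixing $p$ \cite[Chapter~8]{ONeill}. Given $u\in\pi^{-1}(p)$, apply this to the map which fixes $u$ and is $-1$ on $u^\perp$. The local isometry so obtained lifts to a local automorphism of the contact metric structure of $T_{-1}M$. The lift fixes $u$ and acts as $-1$ on $H_u$, so it is a local $CR$ symmetry.

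Conversely, suppose that there is a symmetry at every point. By Lemma~\ref{jacobi},
$$f:=\tr h^2=2\tr(1+K_u)^2.$$
Invariance of $f$ under the symmetry at $u$ gives $\di f(Z)=\di f(-Z)$ for $Z\in H_u$, so $\di f$ vanishes on $H$. The sections of $H$ and their brackets span the tangent bundle, hence $f$ is locally constant. In particular, the eigenvalues of $K_u$ are bounded on each sheet of a fibre.

Let $X,Y\in u^\perp$ be orthonormal and put $u_s=(\cosh s)u+(\sinh s)Y$. Then $X\perp u_s$, so $\langle R^M(X,u_s)u_s,X\rangle$ is bounded in $s$. Dividing by $\cosh^2s$ and letting $s\to\pm\infty$, we get $\langle R^M(X,u\pm Y)(u\pm Y),X\rangle=0$. The sum of these two equations gives
$$\langle K_uX,X\rangle=\langle R^M(X,Y)Y,X\rangle .$$
The right side is symmetric in $X,Y$. Thus all eigenvalues of $K_u$ coincide, which is trivially true also for $n=1$, and $K_u$ is a scalar $c(u)$. Since $f=2n(1+c(u))^2$, the continuous function $c(u)$ is locally constant. It is even in $u$, hence constant, and $(*)$ applies.
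\end{proof}

\begin{theorem}\label{main}
If $M$ is a Lorentzian manifold of constant sectional curvature $c$, then $T_{-1}M$ satisfies \eqref{kmu} with
$$k=1-(1+c)^2,\qquad\mu=4-2c.$$
It is Sasakian exactly when $c=-1$. For $c\neq-1$, its Boeckx invariant is
$$I=\frac{c-1}{|c+1|}.$$
\end{theorem}

\begin{proof}
For $Z,W\in H_u$, the vector $R(Z,W)\xi$ lies in $H_u$. It is fixed by the symmetry constructed above, which fixes $\xi$ and reverses both $Z$ and $W$. Hence it is zero. By Lemma~\ref{jacobi}, $h=(1+c)E$ and $\Lie_\xi S=2E$, so Lemma~\ref{riccati} gives $R(Z,\xi)\xi=kZ+\mu hZ$ for $Z\in H$. These two facts together are \eqref{kmu}.

If $c=-1$, then $k=1$ and $h=0$, and the structure is Sasakian. Otherwise $h\neq0$, so it is not Sasakian, and $1-\mu/2=c-1$, $\sqrt{1-k}=|c+1|$.
\end{proof}

\begin{corollary}\label{class}
Let $N^{2n+1}$ be a non-Sasakian $(k,\mu)$--space with $I\leqslant-1$. After a $D$-homothetic deformation, $N$ is locally equivalent to $T_{-1}M$, where $M$ is a Lorentzian manifold of constant curvature
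$$c=\frac{1+I}{1-I}\in(-1,0].$$
\end{corollary}

Since $(c-1)/|c+1|=I$, this follows at once from Theorem~\ref{main} if one quotes Boeckx's theorem, as is done in \cite{LL}. The proof below replaces that theorem by an explicit map.

\begin{proof}
Deform $N$ so that $\lambda=1+c$. Then $1-\mu/2=I\lambda=c-1$, so \eqref{constants} holds. Let $H^\pm$ be the eigendistributions of $h$ for $\pm\lambda$. Then $h=(1+c)E$, and Lemma~\ref{riccati} together with \eqref{kmu} gives
\begin{equation}\label{LS}
\Lie_\xi S=2E,
\end{equation}
just as on a tangent hyperquadric bundle. Consider the tensor
\begin{equation}\label{q}
q=4\,\di\eta(S\,\cdot,\cdot)-4\,\eta\otimes\eta .
\end{equation}
It is symmetric with kernel $H^-$; moreover $q(\cdot,X)=4g(\cdot,X)$ for $X\in H^+$, and $q(\cdot,\xi)=-4\eta$. On a tangent hyperquadric bundle, the same formula gives $q=\pi^*\langle\,,\rangle$.

We claim that $\Lie_Vq=0$ for every section $V$ of $H^-$. This tensor vanishes when one argument is in $H^-$, because $H^-$ is integrable. It vanishes on $(\xi,\xi)$, because $[\xi,V]\in H$. Let $X$ be a section of $H^+$. The leaves of $H^+$ are totally geodesic, and \eqref{LS} gives $S[\xi,V]=-(\Lie_\xi S)V=2V$. Therefore
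\begin{align*}
(\Lie_Vq)(X,X)&=8g(\nabla_XV,X)=-8g(V,\nabla_XX)=0,\\
(\Lie_Vq)(\xi,X)&=q([\xi,V],X)-q(\xi,[V,X])=8\,\di\eta(V,X)+4\eta([V,X])=0,
\end{align*}
and the claim follows.

Let $U$ be a foliation chart for $H^-$ and $\rho:U\to M^{n+1}$ the projection onto its space of leaves. By the claim, $q=\rho^*\langle\,,\rangle$ for a Lorentzian metric on $M$. As $q(\xi,\xi)=-4$, we may define
$$\Phi:U\to T_{-1}M,\qquad \Phi(x)=-\tfrac12\rho_*\xi_x .$$
Then $\pi\circ\Phi=\rho$, so $\Phi^*q=q$, and
$$(\Phi^*\eta)(Z)=\tfrac12\langle\rho_*Z,-\tfrac12\rho_*\xi\rangle=-\tfrac14q(Z,\xi)=\eta(Z).$$
Thus $\Phi$ preserves the volume form $\eta\wedge(\di\eta)^n$, so it is a local diffeomorphism, and it preserves $\xi$. By \eqref{q} it preserves $S$. By \eqref{LS} and Lemma~\ref{jacobi} it preserves $E$, that is, $H^+$ and $H^-$. It then preserves $\varphi$, which equals $S$ on $H^+$ and satisfies $\varphi^2=-1$ on $H$, and also $g=\di\eta(\varphi\,\cdot,\cdot)+\eta\otimes\eta$. So $\Phi$ is a local equivalence.

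In particular $h=(1+c)E$ on the open set $\Phi(U)$, which meets every fibre of $\pi$. By Lemma~\ref{jacobi}, $K_u=c$ on this set, and by $(*)$, $M$ has constant curvature $c$.
\end{proof}

\end{document}
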